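\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Etie}{E_{\mathrm{tie}}}

\begin{document}

\title{Zero-Rate Reliability Function for Arbitrary\\Decoding Metrics and List Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the reliability function of mismatched decoding at rate zero for every discrete memoryless channel, every decoding metric that is positive on the support of the channel, and every fixed list size. With equiprobable tie-breaking it equals the expurgated exponent. This was previously known for balanced channel-metric pairs with list size one, and for maximum likelihood decoding. With optimal tie-breaking it is the larger of the expurgated exponent and a second single-letter quantity.
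\end{abstract}

\section{Introduction}

Let $W(y|x)$ be a discrete memoryless channel with finite alphabets $\X$ and $\Y$, $|\X|\geq 2$, and fix a list size $L\geq 1$. A code of blocklength $n$ assigns a codeword $\bx_m=(x_{m,1},\ldots,x_{m,n})\in\X^n$ to each of $M>L$ messages, and its rate is $(\log M)/n$ nats. Given a \emph{decoding metric} $q:\X\times\Y\to[0,\infty)$ and a channel output $\by$, the receiver computes the scores
\begin{equation}
q^n(\bx_m,\by)=\prod_{c=1}^n q(x_{m,c},y_c)
\end{equation}
and lists the $L$ messages that score highest. Ordinary mismatched decoding \cite{csiszar-narayan,survey} is the case $L=1$. We write $P_{e,m}$ for the probability that $m$ is missing from the list when it is sent, and $P_e$ for the average of $P_{e,m}$ over the messages. As in \cite{bgd}, we assume that
\begin{equation}
\label{Support}
W(y|x)>0\implies q(x,y)>0\,.
\end{equation}

Equal scores can be handled in two natural ways. Under \emph{equiprobable} tie-breaking they are ranked by an independent, uniformly random permutation of the messages. Under \emph{optimal} tie-breaking they are ranked so as to minimize $P_e$. If $\bar P_e(R,n)$ and $P_e(R,n)$ denote the respective minima of $P_e$ over codes of blocklength $n$ and rate at least $R$, the two reliability functions are
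\begin{equation}
\bar E_L^q(R)\triangleq\limsup_{n\to\infty}-\frac{\log \bar P_e(R,n)}{n}\,,\qquad
E_L^q(R)\triangleq\limsup_{n\to\infty}-\frac{\log P_e(R,n)}{n}\,.
\end{equation}
Clearly $\bar E_L^q(R)\leq E_L^q(R)$. Our subject is the limit of these functions as $R\to0^+$.

The natural candidate for the limit is the expurgated exponent. For $\ba=(a_0,\ldots,a_L)\in\X^{L+1}$, let
\begin{equation}
\Y_{\ba}\triangleq\{y\in\Y: W(y|a_0)\,q(a_1,y)\cdots q(a_L,y)>0\}\,,
\end{equation}
and write $Q^{L+1}(\ba)=Q(a_0)\cdots Q(a_L)$. With the conventions $-\log 0=\infty$ and $0\cdot\infty=0$, this exponent is
\begin{equation}
\label{EexDef}
\Eex\triangleq\sup_{Q\in\mathcal P(\X)}\,\sup_{s\geq0}\;-\sum_{\ba}Q^{L+1}(\ba)\log\sum_{y\in\Y_{\ba}}W(y|a_0)\prod_{j=1}^L\left(\frac{q(a_j,y)}{q(a_0,y)}\right)^{s/L}.
\end{equation}
For maximum likelihood decoding it is tight, by a theorem of Berlekamp \cite{sgb} for $L=1$ and of Blinovsky \cite{blinovsky-list} for general $L$; see \cite{bd} for a detailed proof. For mismatched decoding with $L=1$ it was shown to be achievable by Scarlett \emph{et al.} \cite{scarlett}.

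The closest earlier work is that of Bondaschi, Guill\'en i F\`abregas and Dalai \cite{bgd}. To describe it, define
\begin{equation}
\omega(a,b)\triangleq\max_{y:W(y|a)>0}\log\frac{q(b,y)}{q(a,y)}\in[-\infty,\infty)\,,\qquad
\cB\triangleq\{(a,b):\omega(a,b)+\omega(b,a)=0\}\,.
\end{equation}
They show that $\bar E_1^q(0^+)$ is finite exactly when $\omega(a,b)+\omega(b,a)\geq0$ for all $a,b$. They call such a pair $(W,q)$ \emph{balanced} if, for each $(a,b)\in\cB$, the ratio $q(a,y)/q(b,y)$ is constant over the outputs with $q(a,y)q(b,y)>0$ and $W(y|a)+W(y|b)>0$. Their main theorem \cite[Thm.~4]{bgd} is that $\bar E_1^q(0^+)=\Eex$ for balanced pairs. For the remaining pairs they give an upper bound that is in general larger than $\Eex$ \cite[Thm.~5]{bgd}, and optimal tie-breaking is not covered. Upper bounds on the mismatched reliability function at positive rates appear in \cite{kangarshahi,somekh1,somekh2}, and random coding exponents for randomized mismatched list decoders in \cite{miyamoto}. To our knowledge, the zero-rate problem has remained open for unbalanced pairs, for optimal tie-breaking, and for $L\geq2$.

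We settle all three cases. Call a set $S\subset\X$ \emph{tied} if $S\times S\subset\cB$, so that in particular singletons are tied, and let
\begin{equation}
\label{EtieDef}
\beta_{\ba}\triangleq-\log\sum_{y\in\Y}\prod_{j=0}^L W(y|a_j)^{\frac1{L+1}}\in[0,\infty]\,,\qquad
\Etie\triangleq\sup_{Q:\ \operatorname{supp}Q\text{ tied}}\ \sum_{\ba}Q^{L+1}(\ba)\,\beta_{\ba}\,.
\end{equation}
We prove that, for all $W$, $q$ and $L$,
\begin{equation}
\label{Main}
\bar E_L^q(0^+)=\Eex\qquad\text{and}\qquad E_L^q(0^+)=\max\{\Eex,\Etie\}\,.
\end{equation}

The converses in \cite{bd,bgd} follow Blinovsky \cite{blinovsky-ramsey} in using Ramsey's theorem and a lemma of Koml\'os \cite{komlos}, and they require only that the number of codewords tend to infinity. For $L=1$ and equiprobable ties we show that this weaker hypothesis still suffices, with an explicit error term. For $L=2$ it does not: we exhibit a pair with finite reliability function and arbitrarily large zero-error codes. A proof of \eqref{Main} must therefore exploit the growth of $M$ with $n$. We do so by combining the pinning lemma of Montanari \cite{montanari} and Raghavendra and Tan \cite{rt} with a shattering argument of Alon, Hanneke, Holzman and Moran \cite{ahhm}. Both tools are proved below in the form in which they are used.

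Section~\ref{SecZero} identifies the pairs with infinite exponent and proves the achievability part of \eqref{Main}. Section~\ref{SecPe} bounds from below the error probability caused by $L+1$ codewords with a suitable joint type. Section~\ref{SecUpper} finds such codewords in every code of positive rate and completes the proof.

\section{Mismatched zero-error list capacity}
\label{SecZero}

Let $\bar C_{0,L}^q$ and $C_{0,L}^q$ be the suprema of the rates attained with $P_e=0$ at arbitrarily large blocklengths, under equiprobable and optimal tie-breaking respectively (zero if there is no such rate). In this section we give conditions under which they are positive. These conditions will turn out to be necessary as well.

For $y\in\Y_{\ba}$ and $1\leq j\leq L$, the quantities
\begin{equation}
\ell_j(\ba,y)\triangleq\log\frac{q(a_j,y)}{q(a_0,y)}\,,\qquad
\ell(\ba,y)\triangleq\frac1L\sum_{j=1}^L\ell_j(\ba,y)
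\end{equation}
are finite by \eqref{Support}. We set
\begin{equation}
\mu_{\ba}(s)\triangleq-\log\sum_{y\in\Y_{\ba}}W(y|a_0)\,e^{s\ell(\ba,y)}
\end{equation}
and, when $\Y_{\ba}\neq\varnothing$,
\begin{equation}
g_{\ba}\triangleq\max_{y\in\Y_{\ba}}\ell(\ba,y)\,,\qquad
\Y^*_{\ba}\triangleq\{y\in\Y_{\ba}:\ell(\ba,y)=g_{\ba}\}\,,\qquad
\alpha_{\ba}\triangleq-\log W(\Y^*_{\ba}|a_0)\,.
\end{equation}
A distribution $P$ on $\X^{L+1}$ used as a subscript denotes an average, as in $g_P=\sum_{\ba}P(\ba)g_{\ba}$. Thus $\Eex=\sup_{Q,s}\mu_{Q^{L+1}}(s)$. We also write
\begin{equation}
G(Q)\triangleq g_{Q^{L+1}}\,,\qquad \Omega(\bx,\bx')\triangleq\sum_{c}\omega(x_c,x'_c)\,.
\end{equation}
Three constants, depending only on $W$, $q$ and $L$, are used throughout. The smallest positive entry of $W$ is $e^{-\Lambda}$. The number $K>0$ is an upper bound on all the $|\ell_j(\ba,y)|$. The number $\Delta>0$ is such that $\ell(\ba,y)\leq g_{\ba}-\Delta$ whenever $y\in\Y_{\ba}\setminus\Y_{\ba}^*$.

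\begin{lem}
\label{MuLemma}
If $\Y_{\ba}\neq\varnothing$, then for all $s\geq0$,
\begin{equation}
\max\{0,\ \alpha_{\ba}-e^{\Lambda-s\Delta}\}\leq\mu_{\ba}(s)+sg_{\ba}\leq\alpha_{\ba}\leq\Lambda\,.
\end{equation}
In particular, $|\mu_{\ba}(s)|\leq\Lambda+sK$.
\end{lem}
\begin{proof}
We have $e^{-\mu_{\ba}(s)-sg_{\ba}}=\sum_{y\in\Y_{\ba}}W(y|a_0)e^{-s(g_{\ba}-\ell(\ba,y))}$. This sum is at most $1$ and at least $e^{-\alpha_{\ba}}\geq e^{-\Lambda}$. It is also at most $e^{-\alpha_{\ba}}+e^{-s\Delta}\leq e^{-\alpha_{\ba}}(1+e^{\Lambda-s\Delta})$. Take logarithms.
\end{proof}

\begin{dfn}
The pair $(W,q)$ is \emph{confusable} (for list size $L$) if $\Y_{\ba}\neq\varnothing$ for all $\ba\in\X^{L+1}$ and $G(Q)\geq0$ for all $Q\in\mathcal P(\X)$.
\end{dfn}

The polynomial $G$ has degree $L+1$, and its zeros may be complicated. We will only need to understand it on sets of two symbols and on tied sets.

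\begin{lem}
\label{StructureLemma}
Let $(W,q)$ be confusable.
\begin{enumerate}
\item If $a\neq b$ and $Q$ is supported in $\{a,b\}$, then
\begin{equation}
\label{GEdge}
G(Q)=Q(a)Q(b)\big(\omega(a,b)+\omega(b,a)\big)\,.
\end{equation}
Consequently, $\omega(a,b)+\omega(b,a)\geq0$ for all $a,b\in\X$.
\item If $S$ is tied, then $G(Q)=0$ for every $Q$ supported in $S$, and
\begin{equation}
\label{Simultaneous}
\ell_j(\ba,y)=\omega(a_0,a_j)\qquad\text{for all }\ba\in S^{L+1},\ y\in\Y_{\ba}^*,\ 1\leq j\leq L\,.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Each $\omega(a,b)$ is finite because $\Y_{(a,b,\ldots,b)}\neq\varnothing$, and $\omega(a,a)=0$. On $\Y_{\ba}$ we have $\ell_j(\ba,y)\leq\omega(a_0,a_j)$, so that
\begin{equation}
\label{GOmega}
g_{\ba}\leq\frac1L\sum_{j=1}^L\omega(a_0,a_j)\,.
\end{equation}
The average of the right-hand side under $Q^{L+1}$ is $\sum_{a,b}Q(a)Q(b)\omega(a,b)$.

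Suppose that $a_0=a$, that $r$ of the other entries of $\ba$ equal $b$, and that the rest equal $a$. If $r=0$, both sides of \eqref{GOmega} vanish. If $r\geq1$, then $\Y_{\ba}=\{y:W(y|a)q(b,y)>0\}$ and $\ell(\ba,y)=\frac rL\log\frac{q(b,y)}{q(a,y)}$, so \eqref{GOmega} is again an equality. Averaging gives \eqref{GEdge}.

Now let $S$ be tied, and average \eqref{GOmega} with $Q$ uniform on $S$. The right-hand side has average zero, and the left-hand side has average $G(Q)\geq0$. Hence \eqref{GOmega} is an equality for every $\ba\in S^{L+1}$. It follows that $G$ vanishes on all distributions supported in $S$. It also follows that, for $y\in\Y^*_{\ba}$, none of the inequalities $\ell_j(\ba,y)\leq\omega(a_0,a_j)$ can be strict.
\end{proof}

The first part of the next theorem is a standard random coding argument (compare \cite{scarlett,merhav}). The second part needs a structured code, because it depends on exact ties.

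\begin{thm}
\label{AchThm}
For any $W$, $q$ and $L$, the following hold.
\begin{enumerate}
\item $\bar E_L^q(0^+)\geq\Eex$. If $(W,q)$ is confusable, then $\Eex\leq\Lambda$. Otherwise $\Eex=\infty$ and $\bar C^q_{0,L}>0$. These statements remain true if all ties are resolved against the transmitted message.
\item $E_L^q(0^+)\geq\Etie$. If $\Etie=\infty$, then $C^q_{0,L}>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $Q$ and $\varepsilon>0$, and draw all the symbols of $M=\lceil e^{nR}\rceil$ codewords independently from $Q$. By Hoeffding's inequality, the joint type $P$ of $L+1$ given distinct messages violates
\begin{equation}
\label{Typical}
\|P-Q^{L+1}\|_1\leq\varepsilon
\end{equation}
with probability exponentially small in $n$. By the union bound, for all small $R>0$ and all large $n$, some code satisfies \eqref{Typical} for every ordered $(L+1)$-tuple of distinct messages.

If $\bx_0$ is sent, an error requires $L$ other messages whose codewords $\bx_1,\ldots,\bx_L$ score at least $q^n(\bx_0,\by)>0$. In terms of the columns $\ba_c=(x_{0,c},\ldots,x_{L,c})$, this implies
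\begin{equation}
\label{ErrorEvent}
y_c\in\Y_{\ba_c}\text{ for all }c\qquad\text{and}\qquad\sum_{c=1}^n\ell(\ba_c,y_c)\geq0\,.
\end{equation}
Suppose that the pair is confusable. By Chernoff's bound, \eqref{ErrorEvent} has probability at most $e^{-n\mu_P(s)}$. Summing over at most $M^L$ tuples gives
\begin{equation}
\bar E_L^q(R)\geq\mu_{Q^{L+1}}(s)-\varepsilon(\Lambda+sK)-LR\,.
\end{equation}
Letting $R\to0$ and then $\varepsilon\to0$ yields $\bar E_L^q(0^+)\geq\Eex$. Moreover, $\mu_{Q^{L+1}}(s)\leq\Lambda-sG(Q)\leq\Lambda$ by Lemma~\ref{MuLemma}.

If some $\Y_{\ba}$ is empty, take $Q$ uniform. Then $\mu_{Q^{L+1}}(s)=\infty$, and for small $\varepsilon$ every tuple has $\ba$ among its columns, so \eqref{ErrorEvent} is impossible. If no $\Y_{\ba}$ is empty but $G(Q)<0$ for some $Q$, then $\mu_{Q^{L+1}}(s)\geq-sG(Q)\to\infty$. For small $\varepsilon$ the sum in \eqref{ErrorEvent} is at most $ng_P<0$, so \eqref{ErrorEvent} is again impossible. This proves the first part.

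For the second part, let $Q$ have rational entries and tied support $S$, and let $J>L$ be an integer. For a suitable $N$ there is a $J\times N$ matrix whose columns have empirical distribution exactly $Q^J$. Call its rows $\bz_1,\ldots,\bz_J$. Any two rows, equal or not, have a symmetric joint type, and $\omega$ is antisymmetric on $S\times S$. Therefore $\Omega(\bz_i,\bz_{i'})=0$ for all $i,i'$.

Take any code whose codewords are concatenations of these rows. For any two of its codewords,
\begin{equation}
W^n(\by|\bx)>0\implies q^n(\bx',\by)\leq e^{\Omega(\bx,\bx')}q^n(\bx,\by)=q^n(\bx,\by)\,.
\end{equation}
So all messages of positive likelihood share the highest score. If ties are broken in order of likelihood, an error can occur only when $L$ other messages have likelihood at least that of the transmitted one.

We may thus apply the first part to the channel $\tilde W(\cdot|i)=W^N(\cdot|\bz_i)$, with $\tilde W$ itself as the metric. At $s=L/(L+1)$, its function $\mu$ for the inputs $(i_0,\ldots,i_L)$ is the sum of $\beta$ over the $N$ columns of $(\bz_{i_0},\ldots,\bz_{i_L})$. This sum is always nonnegative, and it equals $N\beta_{Q^{L+1}}$ when the indices are distinct. The uniform input distribution therefore gives
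\begin{equation}
E_L^q(0^+)\geq\frac{J(J-1)\cdots(J-L)}{J^{L+1}}\,\beta_{Q^{L+1}}\,.
\end{equation}
Let $J\to\infty$, and approximate any $Q$ with tied support by rational distributions with the same support. This gives $E_L^q(0^+)\geq\Etie$. Finally, if $\Etie=\infty$, then $\beta_{Q^{L+1}}=\infty$ for the uniform distribution on some tied set. The expurgated exponent of $\tilde W$ is then infinite, and the first part provides zero-error codes of positive rate.
\end{proof}

\section{Lower bounds on the probability of error}
\label{SecPe}

Throughout this section $(W,q)$ is confusable. We single out $L+1$ messages of a code of any size and label them $0,\ldots,L$. Their codewords $\bx_0,\ldots,\bx_L$ have columns $\ba_c=(x_{0,c},\ldots,x_{L,c})$.

A \emph{test channel} is a family of distributions $V(\cdot|\ba)$ supported in $\Y_{\ba}$. For a distribution $P$ on $\X^{L+1}$, define
\begin{equation}
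D(V|P)\triangleq\sum_{\ba}P(\ba)\,D\big(V(\cdot|\ba)\,\|\,W(\cdot|a_0)\big)\,,\qquad
\ell_j(V|P)\triangleq\sum_{\ba}P(\ba)\sum_{y\in\Y_{\ba}}V(y|\ba)\,\ell_j(\ba,y)\,.
\end{equation}
Any finite divergence $D(\,\cdot\,\|W(\cdot|a))$ is at most $\Lambda$. Hence
\begin{equation}
\label{Lipschitz}
|D(V|P)-D(V|P')|\leq\Lambda\|P-P'\|_1\,,\qquad|\ell_j(V|P)-\ell_j(V|P')|\leq K\|P-P'\|_1\,.
\end{equation}
We denote by $V_\infty(\cdot|\ba)$ the distribution $W(\cdot|a_0)$ conditioned on $\Y^*_{\ba}$. The next two lemmas are versions of the usual tilting and change-of-measure arguments.

\begin{lem}
\label{TiltLemma}
Let $P$ be invariant under permutations of $a_1,\ldots,a_L$, with $g_P\geq0$. Then $\ell_j(V_\infty|P)=g_P$ for all $j$, and there is a test channel $V$ with
\begin{equation}
D(V|P)\leq\sup_{s\geq0}\mu_P(s)\qquad\text{and}\qquad\ell_j(V|P)\geq0\quad\text{for all }j\,.
\end{equation}
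\end{lem}
\begin{proof}
Let $V_s(y|\ba)=W(y|a_0)e^{s\ell(\ba,y)+\mu_{\ba}(s)}$ on $\Y_{\ba}$, so that $V_s\to V_\infty$ as $s\to\infty$. By symmetry, $f(s)=\ell_j(V_s|P)$ does not depend on $j$, and so it equals the mean of $\ell$ under $P$ and $V_s$. Thus $f$ is continuous, it tends to $\ell_j(V_\infty|P)=g_P$, and
\begin{equation}
D(V_s|P)=\mu_P(s)+sf(s)\,.
\end{equation}
If $f(0)\geq0$, take $V=V_0$. If $f(s)=0$ for some $s\geq 0$, take $V=V_s$. Otherwise $f(s)<0$ for all $s\geq0$, so $D(V_s|P)\leq\mu_P(s)$, and passing to the limit shows that $V=V_\infty$ works.
\end{proof}

\begin{lem}
\label{MeasureLemma}
Let $U=U_1\times\cdots\times U_n$ be a distribution on $\Y^n$ with $d\triangleq\sum_cD(U_c\|W(\cdot|x_c))<\infty$. If $\phi:\Y^n\to[0,1]$ has mean at least $p>0$ under $U$, then
\begin{equation}
\sum_{\by}W^n(\by|\bx)\phi(\by)\geq\frac p2\exp\Big\{-d-\sqrt{2nv/p}\Big\}\,,\qquad v\triangleq2\Lambda^2+2|\Y|\,.
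\end{equation}
\end{lem}
\begin{proof}
Under $U$, the variable $\log\big(U(\by)/W^n(\by|\bx)\big)$ has mean $d$. It is a sum of $n$ independent terms, each with second moment at most $v$, since $t\log^2t\leq1$ on $(0,1]$. By Chebyshev's inequality it exceeds $d+\sqrt{2nv/p}$ with probability at most $p/2$. Restrict the sum to the remaining sequences in the support of $U$.
\end{proof}

We now consider codewords whose joint type is close to a mixture of product distributions,
\begin{equation}
\label{PBar}
\bar P=\frac1n\sum_{c=1}^nQ_c^{L+1}\,,\qquad Q_1,\ldots,Q_n\in\mathcal P(\X)\,.
\end{equation}
Such a mixture is invariant under all permutations of $a_0,\ldots,a_L$, and it satisfies
\begin{equation}
\label{PBarProps}
g_{\bar P}=\frac1n\sum_{c=1}^nG(Q_c)\geq0\,,\qquad\sup_{s\geq0}\mu_{\bar P}(s)\leq\Eex\,.
\end{equation}

\begin{thm}
\label{PeThm}
For all $\gamma,\eta>0$ there exist $\varepsilon>0$ and $n_0$, depending only on $W,q,L,\gamma,\eta$, with the following property. Let $n\geq n_0$, and let the joint type $P$ of $\bx_0,\ldots,\bx_L$ satisfy $\|P-\bar P\|_1\leq\varepsilon$, with $\bar P$ as in \eqref{PBar}.
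\begin{enumerate}
\item If $g_{\bar P}\geq\gamma$, then $P_{e,0}\geq e^{-n(\Eex+\eta)}$ under every tie-breaking rule.
\item Suppose that the support of each $Q_c$ is tied and contains $x_{0,c},\ldots,x_{L,c}$, and that $\Omega(\bx_0,\bx_j)\geq0$ for all $j$. Then $P_{e,0}\geq e^{-n(\Eex+\eta)}$ under equiprobable tie-breaking, and $\max_{0\leq j\leq L}P_{e,j}\geq e^{-n(\Etie+\eta)}$ under every tie-breaking rule.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $\lambda\in(0,1)$ and then $\varepsilon>0$ so that $\lambda\Lambda\leq\eta/3$, $\varepsilon\Lambda\leq\eta/3$ and $\varepsilon K\leq\lambda\gamma/2$.

For the first part, let $V$ be given by Lemma~\ref{TiltLemma} applied to $\bar P$, and put $V'=(1-\lambda)V+\lambda V_\infty$. By convexity of the divergence, \eqref{Lipschitz} and \eqref{PBarProps},
\begin{equation}
D(V'|P)\leq\Eex+\lambda\Lambda+\varepsilon\Lambda\leq\Eex+\frac{2\eta}3\,,\qquad
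\ell_j(V'|P)\geq\lambda\gamma-\varepsilon K\geq\frac{\lambda\gamma}2\,.
\end{equation}
Draw the $y_c$ independently from $V'(\cdot|\ba_c)$. For each $j$, the variable
\begin{equation}
\label{ScoreRatio}
\log\frac{q^n(\bx_j,\by)}{q^n(\bx_0,\by)}=\sum_{c=1}^n\ell_j(\ba_c,y_c)
\end{equation}
has mean at least $n\lambda\gamma/2$ and variance at most $nK^2$. If $n\geq8LK^2/(\lambda\gamma)^2$, then with probability at least $1/2$ all $L$ of these variables are strictly positive. Message $0$ is then off the list, however ties are broken. Lemma~\ref{MeasureLemma} with $p=1/2$ gives the claim for large $n$.

For the second part, consider the outputs with $y_c\in\Y^*_{\ba_c}$ for all $c$. Given $\bx_0$, they have total probability $e^{-n\alpha_P}$. For each of them, \eqref{Simultaneous} shows that \eqref{ScoreRatio} equals $\Omega(\bx_0,\bx_j)\geq0$. Under equiprobable tie-breaking, messages $1,\ldots,L$ then all precede message $0$ with probability at least $1/(L+1)$. Furthermore $g_{\bar P}=0$ by Lemma~\ref{StructureLemma}, so Lemma~\ref{MuLemma} and \eqref{PBarProps} give $\alpha_{\bar P}=\lim_{s\to\infty}\mu_{\bar P}(s)\leq\Eex$. Hence
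\begin{equation}
P_{e,0}\geq\frac{e^{-n\alpha_P}}{L+1}\geq\frac{e^{-n(\Eex+\varepsilon\Lambda)}}{L+1}\,,
\end{equation}
which is enough for large $n$.

For the last claim we may assume $\Etie<\infty$. Then $\beta_{\ba}$ is finite whenever the entries of $\ba$ form a tied set, and both $P$ and $\bar P$ are supported on such tuples. For these tuples define
\begin{equation}
U(y|\ba)=e^{\beta_{\ba}}\prod_{j=0}^LW(y|a_j)^{\frac1{L+1}}\,,\qquad
d^{(j)}_{\ba}=D\big(U(\cdot|\ba)\,\|\,W(\cdot|a_j)\big)\in[0,\Lambda]\,.
\end{equation}
The average of $d^{(j)}_{\ba}$ over $j=0,\ldots,L$ is $\beta_{\ba}$. By the symmetry of $\bar P$, we get $d^{(j)}_{\bar P}=\beta_{\bar P}\leq\Etie$ for each $j$, and so $d_P^{(j)}\leq\Etie+\varepsilon\Lambda$. Every list omits one of the messages $0,\ldots,L$. Under $\prod_cU(\cdot|\ba_c)$, therefore, some message $j$ is omitted with probability at least $1/(L+1)$. Apply Lemma~\ref{MeasureLemma} to $\bx_j$, with $\phi(\by)$ the probability that $j$ is omitted on output $\by$.
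\end{proof}

When $L=1$ there is only one inequality between scores to enforce, and it can be preserved exactly when rounding. This gives a version of \cite[Cor.~2]{bgd} that holds at every blocklength, uniformly in the joint type. It is needed only for Theorem~\ref{FiniteThm}.

\begin{lem}
\label{TwoLemma}
Let $L=1$, with equiprobable tie-breaking. There is a constant $C_1$, depending only on $W$, such that whenever the joint type $P$ of $\bx_0,\bx_1$ has $g_P\geq0$,
\begin{equation}
P_{e,0}\geq\exp\Big\{-n\sup_{s\geq0}\mu_P(s)-C_1\log(n+1)\Big\}\,.
\end{equation}
\end{lem}
\begin{proof}
Take $V$ from Lemma~\ref{TiltLemma}, whose symmetry hypothesis is vacuous here, and let $N(\ba,y)=nP(\ba)V(y|\ba)$. For each $\ba$ fix $y_{\ba}\in\Y_{\ba}^*$, round $N(\ba,y)$ down for $y\neq y_{\ba}$, and add what was removed to $N(\ba,y_{\ba})$. The result is a conditional type $\hat V$. Mass has moved only towards maximizers of $\ell$, so $\ell_1(\hat V|P)\geq0$. Every output of conditional type $\hat V$ therefore causes an error with probability at least $1/2$.

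By \cite[Lemma~2.6]{ck}, these outputs have probability at least $(n+1)^{-|\X|^2|\Y|}e^{-nD(\hat V|P)}$. Now
\begin{equation}
nD(V|P)=\sum_{\ba}\sum_{y\in\Y_{\ba}}N(\ba,y)\log\frac{N(\ba,y)}{W(y|a_0)}-\sum_{\ba}nP(\ba)\log\big(nP(\ba)\big)\,,
\end{equation}
and rounding moves each $N(\ba,y)$ by at most $|\Y|$ within $[0,n]$. Such a move changes $t\log t$ by $O(\log(n+1))$ and $t\log W(y|a_0)$ by at most $|\Y|\Lambda$. Hence $nD(\hat V|P)\leq nD(V|P)+O(\log(n+1))$, with a constant depending only on $W$.
\end{proof}

\section{Upper bound on the reliability function}
\label{SecUpper}

We first describe the plan. Any large code contains $L+1$ codewords whose joint type is close to a mixture \eqref{PBar}. This alone is not enough: if $g_{\bar P}$ is close to zero, a small change in the joint type can make the error event impossible. We therefore split codes of positive rate into two kinds. A code of the first kind realizes all patterns of some pair of symbols $(a,b)\notin\cB$ on a linear number of coordinates, and \eqref{GEdge} then lets us keep $g_{\bar P}$ away from zero. A code of the second kind has a large subcode in which every column, without exception, uses a tied set of symbols. The two kinds match the two parts of Theorem~\ref{PeThm}.

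For a nonempty set $\cC\subset\X^n$, the \emph{column distributions} of $\cC$ are the marginals of a uniformly random element of $\cC$. The following lemma takes the place of the Ramsey-theoretic extraction used in \cite{blinovsky-ramsey,bd,bgd} and, for adversarial channels, in \cite{zbj}. Its advantage for us is that it retains a constant fraction of the code. The first paragraph of its proof is the pinning argument of \cite{montanari,rt}.

\begin{lem}
\label{PinLemma}
Let $(W,q)$ be confusable. For an integer $k\geq1$, put
\begin{equation}
M_k\triangleq2^{L+1}L(L+1)|\X|^k\,,\qquad
\varepsilon_k\triangleq2^{L+2}|\X|^{\frac{L+1}2}\left(\frac{(L+1)\log|\X|}k\right)^{1/4}.
\end{equation}
Every $\cC\subset\X^n$ with $|\cC|\geq M_k$ has a subset $\hat\cC$, with $|\hat\cC|\geq|\X|^{-k}|\cC|$, that contains distinct words $\bx_0,\ldots,\bx_L$ such that
\begin{equation}
\|P-\bar P\|_1\leq\varepsilon_k\qquad\text{and}\qquad\Omega(\bx_0,\bx_j)\geq0\quad\text{for all }j\,.
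\end{equation}
Here $P$ is the joint type of these words, and $\bar P$ is the mixture \eqref{PBar} formed from the column distributions $Q_c$ of $\hat\cC$.
\end{lem}
\begin{proof}
Let $\bX$ be uniform on $\cC$, and let $H_t$ be the average of $H(X_c|X_{c_1},\ldots,X_{c_t})$ over independent uniform coordinates $c,c_1,\ldots,c_t$. Then $H_t-H_{t+1}$ is the average of $I(X_c;X_{c'}|X_{c_1},\ldots,X_{c_t})$, with $c'$ a further uniform coordinate. Since $H_0-H_k\leq\log|\X|$, there are $t<k$ and fixed $c_1,\ldots,c_t$ with
\begin{equation}
\frac1{n^2}\sum_{c,c'}I(X_c;X_{c'}|X_{c_1},\ldots,X_{c_t})\leq\frac{\log|\X|}k\,.
\end{equation}
The symbols in these $t$ coordinates split $\cC$ into at most $|\X|^t$ cells. The cells with probability below $\frac12|\X|^{-t}$ have total probability below $\frac12$. So one of the other cells, which we take as $\hat\cC$, satisfies
\begin{equation}
\label{SmallMI}
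\frac1{n^2}\sum_{c,c'}I(\hat X_c;\hat X_{c'})\leq\frac{2\log|\X|}k
\end{equation}
for $\hat{\bX}$ uniform on $\hat\cC$. Its size is at least $\frac12|\X|^{-t}|\cC|\geq|\X|^{-k}|\cC|$.

Draw $\bX_0,\ldots,\bX_L$ independently and uniformly from $\hat\cC$, and let $Z_c=(X_{0,c},\ldots,X_{L,c})$. The joint type $P$ of these words has mean $\bar P$, and
\begin{equation}
\mathbb E\|P-\bar P\|_2^2=\frac1{n^2}\sum_{c,c'}\Big(\Pr[Z_c=Z_{c'}]-\sum_{\ba}\Pr[Z_c=\ba]\Pr[Z_{c'}=\ba]\Big)\,.
\end{equation}
Each term compares the probability of one event under the joint law of $(Z_c,Z_{c'})$ and under the product of its marginals. By Pinsker's inequality it is at most $\sqrt{I(Z_c;Z_{c'})/2}$, and $I(Z_c;Z_{c'})=(L+1)I(\hat X_c;\hat X_{c'})$. Concavity of the square root and \eqref{SmallMI} give
\begin{equation}
\mathbb E\|P-\bar P\|_2^2\leq\sqrt{(L+1)\log|\X|/k}\,.
\end{equation}
By the Cauchy--Schwarz inequality, $\mathbb E\|P-\bar P\|_1\leq2^{-L-2}\varepsilon_k$. Thus $\|P-\bar P\|_1>\varepsilon_k$ has probability at most $2^{-L-2}$. The probability that two of the words coincide is at most $\binom{L+1}2/|\hat\cC|\leq2^{-L-2}$.

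By Lemma~\ref{StructureLemma}, $\Omega(\bx,\bx')+\Omega(\bx',\bx)\geq0$ for all $\bx,\bx'$, so $\Pr[\Omega(\bX_0,\bX_1)\geq0]\geq\frac12$. Conditioning on $\bX_0$ and using Jensen's inequality, we get
\begin{equation}
\Pr[\Omega(\bX_0,\bX_j)\geq0\text{ for all }j]=\mathbb E\Big[\Pr[\Omega(\bX_0,\bX_1)\geq0\,|\,\bX_0]^L\Big]\geq2^{-L}.
\end{equation}
This exceeds the total probability of the two bad events, so some outcome has all the required properties.
\end{proof}

For $a\neq b$, we say that $\cC$ \emph{$(a,b)$-shatters} a set of coordinates $I$ if every word in $\{a,b\}^I$ is the restriction to $I$ of a word of $\cC$. Let $h$ be the binary entropy function in bits. The next lemma uses the halving argument by which Alon, Hanneke, Holzman and Moran \cite{ahhm} disambiguate partial concept classes. A related dichotomy is used in topological dynamics by Kerr and Li \cite{kerr-li}.

\begin{lem}
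\label{ShatterLemma}
Let $0<\delta<\frac12$ with $h(\delta)\leq\frac12$. If a nonempty $\cC\subset\X^n$ does not $(a,b)$-shatter any set of more than $\delta n$ coordinates, then it has a subset of size at least $2^{-nh(h(\delta))}|\cC|$ in which no column contains both $a$ and $b$.
\end{lem}
\begin{proof}
For $\cD\subset\cC$, let $\nu(\cD)$ be the number of sets that $\cD$ $(a,b)$-shatters. The empty set of coordinates counts if and only if $\cD$ is nonempty. By hypothesis, $\nu(\cC)\leq\sum_{i\leq\delta n}\binom ni\leq2^{nh(\delta)}$. With $\cD_{c,u}=\{\bx\in\cD:x_c=u\}$, we have
\begin{equation}
\label{Halving}
\nu(\cD)\geq\nu(\cD_{c,a})+\nu(\cD_{c,b})\,.
\end{equation}
Indeed, a set $I$ shattered by either part is shattered by $\cD$ and does not contain $c$. If $I$ is shattered by both parts, then $\cD$ also shatters $I\cup\{c\}$.

Given $\bx\in\cC$, start with $\cD=\cC$ and do the following for $c=1,\ldots,n$. Let $u_c$ be the symbol $u\in\{a,b\}$ with the smaller $\nu(\cD_{c,u})$, taking $a$ in case of equality. If $x_c=u_c$, mark $c$ and replace $\cD$ by $\cD_{c,u_c}$. Otherwise leave $\cD$ unchanged.

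The word $\bx$ never leaves $\cD$, so $\nu(\cD)\geq1$ throughout. By \eqref{Halving}, each mark at least halves $\nu(\cD)$. So there are at most $nh(\delta)$ marks, and at most $2^{nh(h(\delta))}$ possible sets of marked coordinates. Keep the words that produce the most frequent such set. The marked set determines the whole run, including $u_1,\ldots,u_n$. In a marked column all the retained words have the symbol $u_c$, and in an unmarked column none of them has it.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{MainThm}
For every discrete memoryless channel $W$, every metric $q$ satisfying \eqref{Support}, and every $L\geq1$,
\begin{equation}
\bar E_L^q(0^+)=\Eex\qquad\text{and}\qquad E_L^q(0^+)=\max\{\Eex,\Etie\}\,,
\end{equation}
where $\Eex$ and $\Etie$ are given by \eqref{EexDef} and \eqref{EtieDef}.
\end{thm}
\begin{proof}
By Theorem~\ref{AchThm}, only the upper bounds remain to be shown, and we may assume that $(W,q)$ is confusable. Fix $R,\eta>0$. Choose $\delta$ as in Lemma~\ref{ShatterLemma} and small enough that
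\begin{equation}
\label{DeltaChoice}
|\X|^2\,h(h(\delta))\log2\leq R/2\,.
\end{equation}
By Lemma~\ref{StructureLemma} there is $\kappa>0$ with $\omega(a,b)+\omega(b,a)\geq\kappa$ for all $(a,b)\notin\cB$. Put $\gamma=\kappa\delta/8$, take $\varepsilon$ from Theorem~\ref{PeThm}, and fix $k$ with $\varepsilon_k\leq\varepsilon$. None of these choices depends on the code or on $n$, which we take large.

Consider a code with $M\geq e^{nR}$ messages. At least half of them have $P_{e,m}\leq2P_e$. If $L+1$ of these share a codeword, their error probabilities sum to at least $1$. Then $P_e\geq1/(2L+2)$, which is stronger than the bound we need. Otherwise, keeping one message per codeword, we obtain a set
\begin{equation}
\label{GoodSet}
\cC\subset\X^n\,,\qquad|\cC|\geq\frac M{2L}\,,\qquad P_{e,m}\leq2P_e\text{ for each message kept}\,.
\end{equation}
All error probabilities continue to refer to the original code. There are two cases.

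\emph{Case 1: for some $(a,b)\notin\cB$, the set $\cC$ $(a,b)$-shatters a set $I$ with $|I|>\delta n$.} Form $\cC'\subset\cC$ by choosing one word for each pattern in $\{a,b\}^I$. Since $|\cC'|\geq2^{\delta n}\geq M_k$, Lemma~\ref{PinLemma} applies to $\cC'$. It gives $\hat\cC$, $Q_c$, $\bar P$ and $\bx_0,\ldots,\bx_L$, with $\rho\triangleq|\hat\cC|/|\cC'|\geq|\X|^{-k}$.

For $c\in I$, let $\chi_c(\bx)$ be $1$ if $x_c=a$ and $-1$ if $x_c=b$. These functions are orthonormal under the uniform distribution on $\cC'$. The inner product of $\chi_c$ with the indicator of $\hat\cC$ is $\rho\,(Q_c(a)-Q_c(b))$, and the indicator has squared norm $\rho$. Bessel's inequality yields
\begin{equation}
\sum_{c\in I}\big(1-4Q_c(a)Q_c(b)\big)=\sum_{c\in I}\big(Q_c(a)-Q_c(b)\big)^2\leq\frac1\rho\leq|\X|^k.
\end{equation}
Using \eqref{GEdge} for $c\in I$ and $G(Q_c)\geq0$ for $c\notin I$, we obtain
\begin{equation}
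g_{\bar P}\geq\frac\kappa n\sum_{c\in I}Q_c(a)Q_c(b)\geq\frac\kappa{4n}\big(\delta n-|\X|^k\big)\geq\gamma\,.
\end{equation}
The first part of Theorem~\ref{PeThm} now gives $2P_e\geq e^{-n(\Eex+\eta)}$ under every tie-breaking rule.

\emph{Case 2: there is no such pair and set.} The same is then true of every subset of $\cC$, so we can apply Lemma~\ref{ShatterLemma} to each pair $(a,b)\notin\cB$ in turn. By \eqref{DeltaChoice}, we end with a set $\cC'\subset\cC$ of size at least $e^{nR/2}/(2L)\geq M_k$, in which the symbols of each column form a tied set. Lemma~\ref{PinLemma}, applied to $\cC'$, gives words that satisfy all the hypotheses of the second part of Theorem~\ref{PeThm}. Hence $2P_e\geq e^{-n(\Eex+\eta)}$ under equiprobable tie-breaking, and $2P_e\geq e^{-n(\Etie+\eta)}$ under every rule.

Together, the two cases show that $\bar E_L^q(R)\leq\Eex+\eta$ and $E_L^q(R)\leq\max\{\Eex,\Etie\}+\eta$. Since $R$ and $\eta$ were arbitrary, the theorem follows.
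\end{proof}

Theorems~\ref{AchThm} and~\ref{MainThm} give the following criterion, whose case $L=1$ is \cite[Thm.~1]{bgd}.

\begin{cor}
$\bar C_{0,L}^q=0$ if and only if $(W,q)$ is confusable. Moreover, $C_{0,L}^q=0$ if and only if $(W,q)$ is confusable and, for every tied set of at most $L+1$ inputs, some output has positive probability under all of them.
\end{cor}

Both terms of the maximum in Theorem~\ref{MainThm} are needed. If $\cB$ contains only the pairs $(a,a)$, then $\Etie=0$ and the tie-breaking rule has no effect on the exponent. At the other extreme, $q\equiv1$ gives $\Eex=0$ and makes $\X$ tied. Optimal tie-breaking is then maximum likelihood decoding, and $\Etie$ is the formula of Berlekamp and Blinovsky.

For ordinary decoding with equiprobable ties, which is the setting of \cite{bgd}, the converse does not need a positive rate and can be made quantitative.

\begin{thm}
\label{FiniteThm}
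Let $L=1$ and $\Eex<\infty$, with equiprobable tie-breaking. There are constants $C$ and $M^*$, depending only on $W$ and $q$, such that every code with $M\geq M^*$ messages, of any blocklength $n$, satisfies
\begin{equation}
-\frac{\log P_e}n\leq\Eex+C\,\frac{\log\log M}{(\log M)^{1/4}}+C\,\frac{\log(n+1)}n\,.
\end{equation}
\end{thm}
\begin{proof}
As before, either $P_e\geq1/4$, and we are done, or there is a set $\cC$ as in \eqref{GoodSet}. Apply Lemma~\ref{PinLemma} to $\cC$ with the largest $k$ such that $M_k\leq M/2$, so that $\varepsilon_k=O((\log M)^{-1/4})$. Since $g_{(a,b)}=\omega(a,b)$, the two words obtained satisfy $g_P=\Omega(\bx_0,\bx_1)/n\geq0$.

Let $s_0=\Delta^{-1}\log\log M$. For $0\leq s\leq s_0$, Lemma~\ref{MuLemma} and \eqref{PBarProps} give $\mu_P(s)\leq\Eex+\varepsilon_k(\Lambda+s_0K)$. For $s\geq s_0$, Lemma~\ref{MuLemma} and $g_P\geq0$ give
\begin{equation}
\mu_P(s)\leq\alpha_P-sg_P\leq\alpha_P-s_0g_P\leq\mu_P(s_0)+e^{\Lambda-s_0\Delta}\,.
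\end{equation}
Hence $\sup_{s\geq0}\mu_P(s)\leq\Eex+\varepsilon_k(\Lambda+s_0K)+e^\Lambda/\log M$. Lemma~\ref{TwoLemma} and $P_{e,0}\leq2P_e$ finish the proof.
\end{proof}

We close with two examples. The first shows that Theorem~\ref{MainThm} strictly improves the bound of \cite{bgd} for unbalanced pairs. The second shows that Theorem~\ref{FiniteThm} has no analogue for $L=2$.

\begin{ex}
Take the unbalanced pair of \cite[Example~1]{bgd} with crossover probability $0<p<\frac12$. Here $\X=\Y=\mathbb Z_3$, $W(a|a)=1-p$ and $W(a+1|a)=p$. The metric agrees with $W$, except that $q(1,0)=q(1,2)=p/2$. Let $L=1$, $r=p/(1-p)$ and $d_{ab}(s)=\mu_{(a,b)}(s)+\mu_{(b,a)}(s)$. Direct computation gives
\begin{align}
d_{01}(s)&=-\log\big[p(1-p)+(1-p)^2(r^2/2)^s\big]\,,\\
d_{02}(s)&=-\log\big[p(1-p)\big]\triangleq A\,,\\
d_{12}(s)&=-\log\big[p(1-p)+p^2r^{-s}\big]\,.
\end{align}
By Theorem~\ref{MainThm}, $\bar E_1^q(0^+)=\sup_{Q,s}\sum_{a<b}Q(a)Q(b)d_{ab}(s)$.

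For these $p$, the pairs $(0,1)$ and $(0,2)$ belong to $\cB$ and $(1,2)$ does not. The bound of \cite[Thm.~5]{bgd} is therefore the same supremum with $d_{01}(s)$ replaced by its limit $A$. Since $d_{12}$ is decreasing and $d_{12}(0)=-\log p$, that bound equals $A^2/(4A+\log p)>A/4$, and it is attained only by a $Q$ with full support. The true exponent is strictly smaller. Indeed, for $s$ with $d_{12}(s)\leq0$ the sum is at most $A/4$, and the other values of $s$ lie in a compact interval, on which $d_{01}$ is bounded away from $A$.
\end{ex}

\begin{ex}
Let $L=2$ and $\X=\{0,1,2\}$, and let $\Y$ be the set of ordered pairs of distinct inputs. Put $W((a,b)|a)=\frac12$ for both $b\neq a$. Let $\log q(x,(a,b))$ be $0$ if $x=a$, $1$ if $x=b$, and $-5$ otherwise. For distinct $a,b,c$ we find
\begin{equation}
g_{(a,a,a)}=0\,,\qquad g_{(a,a,b)}=g_{(a,b,a)}=\tfrac12\,,\qquad g_{(b,a,a)}=1\,,\qquad g_{(a,b,c)}=-2\,.
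\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}
G(Q)=2\sum_{a\neq b}Q(a)^2Q(b)-12\,Q(0)Q(1)Q(2)\geq0\,.
\end{equation}
So the pair is confusable. Only singletons are tied, and hence $\bar E_2^q(0^+)=E_2^q(0^+)\leq\log2$.

Now let $M=3t$, and take the code whose columns are all the words of length $M$ containing each symbol $t$ times. Constructions of this kind are classical at zero rate; see \cite{sgb,abp}. Any three distinct codewords have a joint type with
\begin{equation}
g_P=\frac{12\,t^2(t-1)-12\,t^3}{M(M-1)(M-2)}<0\,.
\end{equation}
The event \eqref{ErrorEvent} is thus impossible. There are zero-error codes of arbitrarily large size, although the reliability function is finite at every positive rate.
\end{ex}

\begin{rem}
With equiprobable tie-breaking, assumption \eqref{Support} can be removed. If a codeword contains an input that violates it, then with probability at least $e^{-\Lambda}$ its score is zero, so that $P_{e,m}\geq e^{-\Lambda}(1-L/M)$. Once $P_e$ is small, the messages with $P_{e,m}\leq2P_e$ avoid all such inputs, and deleting the other messages does not increase their error probabilities. Hence, for an arbitrary nonnegative metric, $\bar E_L^q(0^+)$ is given by \eqref{EexDef} restricted to the inputs that satisfy \eqref{Support}, and it is zero if there are none.
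\end{rem}

\begin{thebibliography}{99}
\bibitem{csiszar-narayan}
I. Csisz\'ar and P. Narayan, ``Channel capacity for a given decoding metric,'' \textit{IEEE Trans. Inf. Theory}, vol. 41, no. 1, pp. 35--43, 1995.
\bibitem{survey}
J. Scarlett, A. Guill\'en i F\`abregas, A. Somekh-Baruch, and A. Martinez, ``Information-theoretic foundations of mismatched decoding,'' \textit{Found. Trends Commun. Inf. Theory}, vol. 17, no. 2--3, pp. 149--401, 2020.
\bibitem{bgd}
M. Bondaschi, A. Guill\'en i F\`abregas, and M. Dalai, ``Mismatched decoding reliability function at zero rate,'' \textit{IEEE Trans. Inf. Theory}, vol. 68, no. 3, pp. 1482--1495, 2022. arXiv:2101.10238.
\bibitem{sgb}
C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels. II,'' \textit{Information and Control}, vol. 10, no. 5, pp. 522--552, 1967.
\bibitem{blinovsky-list}
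V. M. Blinovsky, ``Error probability exponent of list decoding at low rates,'' \textit{Probl. Inf. Transm.}, vol. 37, no. 4, 2001.
\bibitem{bd}
M. Bondaschi and M. Dalai, ``A revisitation of low-rate bounds on the reliability function of discrete memoryless channels for list decoding,'' \textit{IEEE Trans. Inf. Theory}, vol. 68, 2022. arXiv:1912.04411.
\bibitem{scarlett}
J. Scarlett, L. Peng, N. Merhav, A. Martinez, and A. Guill\'en i F\`abregas, ``Expurgated random-coding ensembles: exponents, refinements, and connections,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, no. 8, pp. 4449--4462, 2014.
\bibitem{kangarshahi}
E. Asadi Kangarshahi and A. Guill\'en i F\`abregas, ``A sphere-packing error exponent for mismatched decoding,'' arXiv:2111.04797, 2021.
\bibitem{somekh1}
A. Somekh-Baruch, ``Upper bounds on the mismatched reliability function and capacity using a genie receiver,'' arXiv:2203.08524, 2022.
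\bibitem{somekh2}
A. Somekh-Baruch, ``An upper bound on the reliability function of the DMC,'' arXiv:2209.00968, 2022.
\bibitem{miyamoto}
H. K. Miyamoto and S. Yang, ``Error exponents for randomised list decoding,'' arXiv:2601.09519, 2026.
\bibitem{blinovsky-ramsey}
V. M. Blinovsky, ``New approach to estimation of the decoding error probability,'' \textit{Probl. Inf. Transm.}, vol. 38, no. 1, pp. 16--19, 2002.
\bibitem{komlos}
J. Koml\'os, ``A strange pigeon-hole principle,'' \textit{Order}, vol. 7, no. 2, pp. 107--113, 1990.
\bibitem{montanari}
A. Montanari, ``Estimating random variables from random sparse observations,'' \textit{Eur. Trans. Telecommun.}, vol. 19, no. 4, 2008.
\bibitem{rt}
P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' \textit{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2012.
\bibitem{ahhm}
N. Alon, S. Hanneke, R. Holzman, and S. Moran, ``A theory of PAC learnability of partial concept classes,'' \textit{Proc. IEEE Symp. Found. Comput. Sci.}, 2021. arXiv:2107.08444.
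\bibitem{merhav}
N. Merhav, ``List decoding---random coding exponents and expurgated exponents,'' \textit{IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014. arXiv:1311.7298.
\bibitem{ck}
I. Csisz\'ar and J. K\"orner, \textit{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.
\bibitem{zbj}
Y. Zhang, A. J. Budkuley, and S. Jaggi, ``Generalized list decoding,'' arXiv:1909.04264, 2019.
\bibitem{kerr-li}
D. Kerr and H. Li, ``Independence in topological and $C^*$-dynamics,'' \textit{Math. Ann.}, vol. 338, pp. 869--926, 2007.
\bibitem{abp}
N. Alon, B. Bukh, and Y. Polyanskiy, ``List-decodable zero-rate codes,'' \textit{IEEE Trans. Inf. Theory}, vol. 65, no. 3, 2019.
\end{thebibliography}

\end{document}
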